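\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\dtv{d_{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the invariance principle\\ in total variation for stochastic series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a multilinear series in independent random variables which satisfy a Doeblin condition. Bally and Caramellino proved that a change of the underlying variables moves its law, in total variation, by at most a constant times the influence factor plus an arbitrary power of the fourth cumulants. We give a short proof of this theorem, with smaller constants, and we deduce the corresponding Gaussian limit theorems. The inverse of the Malliavin covariance is replaced by a finite geometric sum. All integration by parts weights are then polynomials, and $L^2$ norms suffice to estimate them.
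\end{abstract}

\tableofcontents

\section{Introduction}

This note is about the law of the series
\begin{equation}\label{series}
S_N(c,Z)=\sum_{m=1}^N\Phi_m(c,Z),\qquad
\Phi_m(c,Z)=\sum_{\alpha\in\N^m}c(\alpha)Z_{\alpha_1}\cdots Z_{\alpha_m}.
\end{equation}
The variables $Z_k$ are independent, with mean zero, variance one and uniformly bounded moments of each order. The kernel $c$ is symmetric, vanishes when two indices coincide, and is normalized by
\begin{equation}\label{norm}
\E(S_N(c,Z)^2)=\sum_{m=1}^N m!\,|c|_m^2=1,\qquad |c|_m^2=\sum_{\alpha\in\N^m}c(\alpha)^2 .
\end{equation}
Two quantities govern this law. The first is the influence factor
\[
\overline\delta_N(c)=\sum_{m=1}^N\delta_m(c),\qquad
\delta_m(c)=\sup_k\Big(\sum_{\beta\in\N^{m-1}}c(k,\beta)^2\Big)^{1/2}.
\]
The second is $\overline\kappa_N(c)=\sum_{m=1}^N\kappa_{4,m}(c)^{1/4}$, where $\kappa_{4,m}(c)$ is the fourth cumulant of $\Phi_m(c,\cdot)$ evaluated at independent standard normal variables.

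Central limit theorems for such sums go back to de Jong \cite{dJ}. Mossel, O'Donnell and Oleszkiewicz \cite{MOO} proved that, when influences are small, the law is insensitive to the choice of $Z$ in Kolmogorov distance. Nourdin, Peccati and Reinert \cite{NPR} combined this with the fourth moment theorem \cite{NuP}. Nourdin and Poly \cite{NPo} obtained invariance in total variation, without a rate, under the Doeblin condition
\begin{equation}\label{doeblin}
\P(Z_k\in dx)\geq\varepsilon\,1_{\{|x-z_k|<r\}}\,dx .
\end{equation}
For two sequences $Z$ and $\overline Z$ of this kind, the main theorem of Bally and Caramellino \cite[Theorem 6.1]{BC1} states that, for every $p\geq1$,
\begin{equation}\label{BC}
\dtv\big(S_N(c,Z),S_N(c,\overline Z)\big)\leq C_{N,p}\big(\overline\delta_N(c)+\overline\kappa_N(c)^p\big),
\end{equation}
where $C_{N,p}$ is $(N!)^{3p}$ times a factor exponential in $N$. Their proof uses an abstract Malliavin calculus, with estimates of its weights and a regularization lemma taken from earlier papers. It also needs Sobolev bounds for Hilbert valued series and a long analysis of a product formula.

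Later work \cite{BC2,KZ} covers more general polynomials and limits, and Kosov and Zhukova \cite{KZ} shorten the argument by using the regularity of polynomial images of log-concave measures. These results give a fractional power of the influence ($1/(3N+1)$ for homogeneous sums in \cite{KZ}). The general comparison of distances in \cite{BCP} also loses in the exponent, and takes Sobolev bounds as an input. The first power in (\ref{BC}) is the Berry--Esseen rate when $N=1$, and we know of no proof of it other than the original one.

We prove in Theorem \ref{TV} that
\begin{equation}\label{ours}
\dtv\big(S_N(c,Z),S_N(c,\overline Z)\big)\leq C^N\omega^{-d}\big(\sqrt{N\cdot N!}\;\overline\delta_N(c)+\overline\kappa_N(c)^p\big),
\end{equation}
where $\omega=\min(1,\varepsilon r^3)$, $d$ depends only on $p$, and $C$ depends only on $p$ and on one moment bound. This contains (\ref{BC}), constants included (Remark \ref{compare}).

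Two observations make the proof short. The first concerns the Malliavin covariance $\Gamma$ of the series. Put $\gamma=\E\Gamma$ and $R=1-\Gamma/\gamma$. Instead of dividing by $\Gamma$, we use
\begin{equation}\label{geom}
1=\Gamma\,\Pi+R^\ell,\qquad \Pi=\gamma^{-1}(1+R+\cdots+R^{\ell-1}).
\end{equation}
The term $\Gamma\,\Pi$ can be integrated by parts with a polynomial weight, and $R^\ell$ supplies the arbitrary power of the cumulants. No localization, small ball estimate or Sobolev space is needed. The second observation is that the Hoeffding components of $\Gamma$ are controlled by the influences and by one matrix of coefficients, whose operator norm is at most $\overline\kappa_N(c)$. This replaces the product formula.

The remaining ideas are borrowed. The splitting with uniform variables, the Legendre operator with its boundedness on polynomials, and the treatment of the smoothing error come from \cite{NPo}. The plan of integrating by parts in the Lindeberg remainder, after smoothing at a scale given by a power of the cumulants, is that of \cite{BC1}. For $\ell=1$, (\ref{geom}) is a version of the basic step of the Malliavin--Stein method \cite{NP1}. Iterations of that method, with higher powers of the fluctuation of $\Gamma$ as errors, give Edgeworth expansions on Wiener space \cite{MPS,Ma}. Operator norms of coefficient arrays are a familiar tool for Gaussian chaos, see \cite{La}. For Theorem \ref{TV} we quote only elementary properties of Legendre polynomials and the classical formula for the fourth cumulant of a multiple integral.

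Section \ref{s-not} fixes the notation and Section \ref{s-lind} recalls the Lindeberg argument. Section \ref{s-split} describes the splitting. The two main estimates are in Section \ref{s-ibp}. In Section \ref{s-tv} we prove (\ref{ours}) and then the Gaussian limit theorems of \cite{BC1}, for finite and for infinite series. Two short appendices contain a moment inequality and the comparison with cumulants.

\section{Notation}\label{s-not}

\begin{itemize}
\item[$\blacksquare$] Fix $0<\omega\leq1$. A sequence $X=(X_k)$ of independent centred variables of variance one is \emph{admissible} if $M_q=\sup_k\|X_k\|_q<\infty$ for all $q$ and if, for each $k$, there are $z_k\in\R$ and $r_k,\varepsilon_k>0$ with
\[
\P(X_k\in dx)\geq\varepsilon_k1_{\{|x-z_k|<r_k\}}\,dx,\qquad \varepsilon_kr_k^3=\omega .
\]
Since $\varepsilon_k$ may be decreased, (\ref{doeblin}) gives this for every $\omega\leq\min(1,\varepsilon r^3)$. When two sequences are present, $M_q$ bounds both.

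\item[$\blacksquare$] The letter $C\geq1$ denotes constants that depend only on the exponents $p,q,\ell$ of the statement at hand and on one $M_{q'}$, with $q'$ determined by those exponents. The letter $K$ denotes constants of the form $C^N\omega^{-d}$, where $d$ depends only on the exponents. Both may change from line to line.

\item[$\blacksquare$] We set $\dtv(F,F')=\sup_{\|f\|_\infty\leq1}|\E f(F)-\E f(F')|$. The supremum is the same over measurable and over continuous $f$. We write $G$ for a standard normal variable.

\item[$\blacksquare$] The letters $A,B,I,J,P,Q$ denote finite subsets of $\N$, and $X^A=\prod_{k\in A}X_k$. Put $a_A=m!\,c(\alpha)$ if $A=\{\alpha_1,\dots,\alpha_m\}$ has $m$ elements with $1\leq m\leq N$, and $a_A=0$ otherwise. Then
\[
S_N(c,X)=S(a,X):=\sum_Aa_AX^A,\qquad |a|^2:=\sum_Aa_A^2=\sum_{m\leq N}m!\,|c|_m^2 .
\]
All families $a$ below are supported on $1\leq|A|\leq N$. We call $a$ \emph{finite} if it involves only $X_1,\dots,X_n$ for some $n$. We write $\partial_k=\partial/\partial X_k$.
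\end{itemize}

Let $a(P,J)=a_{P\cup J}$ if $P\cap J=\emptyset$, and $a(P,J)=0$ otherwise. Let $H_a$ be the symmetric matrix $(a(P,J))_{P,J\neq\emptyset}$, acting on $\ell^2$. We measure $a$ by
\[
\tau(a)=\sup_k\Big(\sum_{A\ni k}a_A^2\Big)^{1/2},\qquad \sigma(a)=\|H_a\|_{\rm op}.
\]
They satisfy
\begin{equation}\label{dict}
\tau(a)\leq\sqrt{N\cdot N!}\;\overline\delta_N(c),\qquad
\tau(a)\leq\delta_1(c)+\sigma(a),\qquad
\sigma(a)\leq\overline\kappa_N(c).
\end{equation}
Indeed, $\sum_{A\ni k}a_A^2$ equals both $\sum_mm\cdot m!\sum_{\beta\in\N^{m-1}}c(k,\beta)^2$ and $c(k)^2+\sum_{P\neq\emptyset}a(P,\{k\})^2$. This gives the first two bounds. The third is proved in Appendix \ref{a-cum}.

If $a_A$ is multiplied by $\prod_{k\in A}t_k$ with $t_k\in[0,1]$, then $H_a$ is multiplied on both sides by a diagonal contraction. So \emph{neither $\tau$ nor $\sigma$ increases}. We use this in two cases: the \emph{truncation} $a_A1_{\{A\subset\{1,\dots,n\}\}}$, and the family $a^{k,\theta}$ obtained by multiplying $a_A$ by $\theta\in[0,1]$ whenever $k\in A$.

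\section{Smooth test functions}\label{s-lind}

Let $Z$ and $\overline Z$ be admissible. We may take them independent of each other, and then the sequences $Z^{(k)}=(Z_1,\dots,Z_k,\overline Z_{k+1},\overline Z_{k+2},\dots)$ are admissible too. We need the Lindeberg argument in the following form.

\begin{lemma}\label{lind}
Let $a$ be finite, $|a|\leq1$, and let $f\in C_b^3(\R)$. Suppose that $b\geq0$ satisfies
\begin{equation}\label{hyp}
\big|\E\big(f'''(S(a^{k,\theta},X))\,W\big)\big|\leq b\,\|W\|_2,\qquad W=\big(X_k\partial_kS(a,X)\big)^3,
\end{equation}
for all $k\geq1$, $\theta\in[0,1]$ and $X\in\{Z^{(k-1)},Z^{(k)}\}$. Then
\[
|\E f(S(a,Z))-\E f(S(a,\overline Z))|\leq C^Nb\,\tau(a).
\]
\end{lemma}

\textbf{Proof.} For both choices of $X$ we have $S(a^{k,\theta},X)=s+\theta X_kv$, with the same pair $(s,v)$, which is independent of $Z_k$ and $\overline Z_k$. Here $v=\partial_kS(a,X)$. By Taylor's formula,
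\[
\E f(S(a,X))=\E f(s)+\tfrac12\E\big(f''(s)v^2\big)+\tfrac12\int_0^1(1-\theta)^2\,\E\big(f'''(S(a^{k,\theta},X))W\big)\,d\theta .
\]
The first two terms do not depend on the choice of $X$. By (\ref{hyper}), $\|W\|_2\leq C^N(\sum_{A\ni k}a_A^2)^{3/2}$. We sum over $k$ and use $\sum_k(\sum_{A\ni k}a_A^2)^{3/2}\leq\tau(a)\sum_A|A|a_A^2\leq N\tau(a)$. $\square$

\section{Splitting and calculus on the cube}\label{s-split}

\subsection{The splitting}

An admissible sequence can be realized as
\[
X_k=\chi_k(z_k+r_ku_k)+(1-\chi_k)U_k ,
\]
where all the $\chi_k,u_k,U_k$ are independent, $\chi_k$ is Bernoulli with mean $2\varepsilon_kr_k$, $u_k$ is uniform on $[-1,1]$, and $U_k$ carries the rest of the law. Given $(\chi,U)$, a polynomial in $X_1,\dots,X_n$ is a polynomial of no greater degree in $u\in[-1,1]^n$. We write $\E_u$ for integration in $u$ alone, and
\[
[F]=(\E_uF^2)^{1/2}.
\]
Jensen's inequality gives $\|[F]\|_q\leq\|F\|_q$ for $q\geq2$.

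The weights $w_k=\chi_kr_k^2(1-u_k^2)$ satisfy
\begin{equation}\label{w}
\E w_k=\tfrac43\omega,\qquad \|w_k\|_q\leq3M_{2q}^2\quad(q\geq1).
\end{equation}
The second bound follows from $\E w_k^q\leq2\varepsilon_kr_k^{2q+1}\leq(2q+1)\E|X_k|^{2q}$.

\subsection{Polynomials on the cube}

Define
\[
LF=\sum_k\partial_{u_k}\big((1-u_k^2)\partial_{u_k}F\big),\qquad
\Gamma(F,V)=\sum_k(1-u_k^2)\,\partial_{u_k}F\,\partial_{u_k}V .
\]
For $S=S(a,X)$ we get $\Gamma(S,S)=\sum_kw_k(\partial_kS)^2$. Since $1-u_k^2$ vanishes at $\pm1$, we have $\E_u\Gamma(F,V)=-\E_u(F\,LV)$ for $F\in C^1$ and $V\in C^2$. For polynomials $F,V$ and $g\in C^1(\R)$, applying this to the pair $(Vg(F),F)$ gives
\begin{equation}\label{ibp}
\E_u\big(g'(F)\Gamma(F,F)V\big)=\E_u\big(g(F)D(V,F)\big),
\end{equation}
where
\[
D(V,F)=-\Gamma(V,F)-V\,LF=\tfrac12\big(F\,LV-V\,LF-L(VF)\big).
\]

\begin{lemma}\label{cube}
If $F$ and $V$ are polynomials in $u$ of degree at most $m$, then
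\[
[LF]\leq m(m+1)[F],\qquad [FV]\leq18^m[F][V],\qquad [D(V,F)]\leq C^m[F][V],
\]
with an absolute constant $C$. Moreover $\deg D(V,F)\leq\deg V+\deg F$.
\end{lemma}

\textbf{Proof.} Expand $F$ in the orthonormal basis $e_\nu(u)=\prod_ke_{\nu_k}(u_k)$ of Legendre polynomials, where $\sum_k\nu_k\leq m$. Recall that $Le_\nu=-\sum_k\nu_k(\nu_k+1)\,e_\nu$ and that $\sup|e_\nu|^2=\prod_k(2\nu_k+1)\leq3^m$. The first fact gives the bound on $LF$ and shows that $L$ does not raise degrees.

The Hoeffding component $F_I$ (Appendix \ref{a-mom}) collects the terms with $\{k:\nu_k>0\}=I$. There are $\binom m{|I|}\leq2^m$ such $\nu$, so $\sup|F_I|^2\leq6^m[F_I]^2$. Lemma \ref{mom} with $q=4$ yields
\[
(\E_uF^4)^{1/2}\leq\sum_{|I|\leq m}3^{|I|}6^m[F_I]^2\leq18^m[F]^2 .
\]
The bound on $FV$ follows by Cauchy--Schwarz. The claims on $D$ follow from its second expression. $\square$

\section{Concentration and integration by parts for series}\label{s-ibp}

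We first show that the Malliavin covariance is close to its mean.

\begin{lemma}\label{conc}
Let $X$ be admissible and let $S=S(a,X)$, with $a$ finite and $|a|\leq1$. Let $w_k$ be the weights of Section \ref{s-split}, or else let $w_k=1$ for all $k$. Put $\overline w=\E w_k$ and $\Gamma=\sum_kw_k(\partial_kS)^2$. Then, for $q\geq2$,
\[
\E\Gamma=\overline w\sum_A|A|a_A^2,\qquad \|\Gamma-\E\Gamma\|_q\leq C^N\big(\tau(a)+\sigma(a)\big).
\]
\end{lemma}

\textbf{Proof.} The formula for the mean holds because $w_k$ is independent of $\partial_kS$.

\smallskip
\textbf{Step 1: the Hoeffding components.} We decompose $\Gamma$ with respect to the independent pairs $(X_k,w_k)$. Write
\[
\Gamma=\sum_{A,B}a_Aa_BY_{A,B},\qquad Y_{A,B}=\sum_{k\in A\cap B}w_kX^{A\setminus\{k\}}X^{B\setminus\{k\}} .
\]
Fix $I$ and integrate out the pairs with index outside $I$. This sends $Y_{A,B}$ to zero unless $A\setminus I=B\setminus I$. If both sets equal $J$, it sends $Y_{A,B}$ to $Y_{P,Q}+|J|\,\overline w\,X^PX^Q$, where $P=A\cap I$ and $Q=B\cap I$. Next apply $\Delta_I=\prod_{k\in I}(1-\E_k)$, which removes the terms with $P\cup Q\neq I$. We obtain
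\[
\Gamma_I=\sum_{P\cup Q=I}\Delta_I\Big(a_Pa_QY_{P,Q}+\sum_{j=1}^N\rho_j(P,Q)\big(Y_{P,Q}+j\,\overline w\,X^PX^Q\big)\Big),
\]
where $\rho_j(P,Q)=\sum_{|J|=j}a(P,J)a(Q,J)$.

Only sets with $|P|,|Q|\leq N$ contribute. So $|I|\leq2N$, there are at most $3^{2N}$ pairs $(P,Q)$, and $\Delta_I$ has norm at most $2^{2N}$ on $L^q$. By independence and (\ref{w}), $Y_{P,Q}$ and $\overline wX^PX^Q$ have $L^q$ norm at most $C^N$. Also $Y_{P,Q}=0$ when $P\cap Q=\emptyset$. Lemma \ref{mom} and Cauchy--Schwarz therefore give
\[
\|\Gamma-\E\Gamma\|_q^2\leq C^N\Big(\sum_{P\cap Q\neq\emptyset}a_P^2a_Q^2+\sum_{P\cup Q\neq\emptyset}\ \sum_{j=1}^N\rho_j(P,Q)^2\Big).
\]

\textbf{Step 2: the two sums.} The first sum is at most $\sum_Pa_P^2\sum_{k\in P}\sum_{Q\ni k}a_Q^2\leq N\tau(a)^2$. In the second we may assume $P\neq\emptyset$, by symmetry and at the cost of a factor $2$. For fixed $Q$ and $j$, the vector $(\rho_j(P,Q))_{P\neq\emptyset}$ is the image under $H_a$ of $(a(Q,J)1_{\{|J|=j\}})_{J\neq\emptyset}$. Hence the second sum is at most $2\sigma(a)^2\sum_{Q,J}a(Q,J)^2\leq2^{N+1}\sigma(a)^2$. $\square$

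\medskip

We can now remove derivatives from a test function, up to an error of arbitrarily high order.

\begin{proposition}\label{key}
Let $X$ be admissible and let $S=S(a,X)$, where $a$ is finite, $\frac12\leq|a|^2\leq1$ and $\tau(a)+\sigma(a)\leq\eta\leq1$. Let $W$ be a polynomial in $X$ of degree at most $3N$. For integers $\ell\geq1$ and $1\leq j\leq3$, and for $g\in C_b^j(\R)$,
\begin{equation}\label{keyeq}
\big|\E\big(g^{(j)}(S)W\big)\big|\leq K\|W\|_2\Big(\|g\|_\infty+\eta^\ell\sum_{i=1}^j\|g^{(i)}\|_\infty\Big).
\end{equation}
\end{proposition}

\textbf{Proof.} Let $\Gamma=\Gamma(S,S)$, $\gamma=\E\Gamma$ and $R=1-\Gamma/\gamma$. By Lemma \ref{conc}, $\gamma\geq\frac23\omega$ and $\|R\|_q\leq K\eta$ for each fixed $q$. Define $\Pi$ by (\ref{geom}) and put $TV=D(\Pi V,S)$. By (\ref{geom}) and (\ref{ibp}),
\[
\E\big(g'(S)V\big)=\E\big(g(S)\,TV\big)+\E\big(g'(S)R^\ell V\big).
\]
Using this identity $j$ times, we find
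\begin{equation}\label{iter}
\E\big(g^{(j)}(S)W\big)=\E\big(g(S)\,T^jW\big)+\sum_{i=0}^{j-1}\E\big(g^{(j-i)}(S)\,R^\ell\,T^iW\big).
\end{equation}
As polynomials in $u$, $S$ and $R$ have degrees at most $N$ and $2N$. So $T$ raises degrees by at most $2\ell N$, and every polynomial that occurs has degree at most $(6\ell+3)N$. Lemma \ref{cube} gives, for $i\leq j$,
\[
[T^iW]\leq\Lambda^i[W],\qquad \Lambda=C^N\gamma^{-1}(1+[R])^\ell\,[S].
\]
By H\"older's inequality, (\ref{hyper}) and the bound on $R$, we have $\|\Lambda\|_{12}\leq K$. Consequently
\begin{align*}
\E|T^jW|&\leq\E\big(\Lambda^j[W]\big)\leq K\|W\|_2,\\
\E|R^\ell T^iW|&\leq\E\big([R^\ell]\Lambda^i[W]\big)\leq\|R^\ell\|_4\|\Lambda^i\|_4\|W\|_2\leq K\eta^\ell\|W\|_2 .
\end{align*}
Inserting these bounds in (\ref{iter}) proves (\ref{keyeq}). $\square$

\section{Total variation estimates}\label{s-tv}

For a continuous $f$ with $\|f\|_\infty\leq1$ and for $0<h\leq1$, set
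\[
f_h(x)=\E f(x+hG),\qquad g_h(x)=\E\int_{x+hG}^xf(y)\,dy .
\]
Then
\begin{equation}\label{smooth}
g_h'=f-f_h,\qquad\|g_h\|_\infty\leq h,\qquad\|g_h'\|_\infty\leq2,\qquad\|f_h^{(i)}\|_\infty\leq\sqrt{i!}\,h^{-i}.
\end{equation}

\subsection{The invariance principle for finite series}

\begin{theorem}\label{TV}
Let $Z$ and $\overline Z$ be admissible and assume (\ref{norm}). For every $p\geq1$,
\[
\dtv\big(S_N(c,Z),S_N(c,\overline Z)\big)\leq C^N\omega^{-d}\big(\tau(a)+\sigma(a)^p\big).
\]
Here $d$ depends only on $p$, and $C$ depends only on $p$ and on $M_q$ for some $q=q(p)$. In particular, by (\ref{dict}), the estimate (\ref{ours}) holds.
\end{theorem}

\textbf{Proof.} Write $\tau=\tau(a)$, $\sigma=\sigma(a)$ and $\eta=\tau+\sigma>0$. If $\eta>\frac12$, then $\tau+\sigma^p\geq4^{-p}$ and the claim is trivial. So assume $\eta\leq\frac12$, and choose
\[
h=\eta^p,\qquad\ell=\lceil3p\rceil,\qquad\mbox{so that }\eta^\ell\leq h^3 .
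\]
Fix a continuous $f$ with $\|f\|_\infty\leq1$. The truncated series converge in $L^2$. It therefore suffices to bound $|\E f(S(a,Z))-\E f(S(a,\overline Z))|$ with $a$ replaced by a truncation such that $|a|^2\geq\frac34$. We keep the original values of $\tau$, $\sigma$ and $\eta$, which remain upper bounds.

\smallskip
\textbf{Step 1: the smoothing error.} Apply Proposition \ref{key} with $j=1$, $g=g_h$ and $W=1$. For $X=Z$ and for $X=\overline Z$ it gives
\[
|\E(f-f_h)(S(a,X))|\leq K(h+2\eta^\ell)\leq3Kh .
\]

\textbf{Step 2: the smoothed function.} Each $a^{k,\theta}$ satisfies the assumptions of Proposition \ref{key}, because $|a^{k,\theta}|^2\geq\frac34-\tau^2\geq\frac12$. Taking $j=3$ and $g=f_h$, we see that $f_h$ satisfies (\ref{hyp}) with $b=K(1+5\eta^\ell h^{-3})\leq6K$. By Lemma \ref{lind},
\[
|\E f_h(S(a,Z))-\E f_h(S(a,\overline Z))|\leq K\tau .
\]
We add the two estimates and use $h=\eta^p\leq2^p(\tau+\sigma^p)$. $\square$

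\begin{remark}\label{compare}
{\rm The constant in \cite[Theorem 6.1]{BC1} is $C_*(m(r)r)^{-d_*}M_*^NN^{c_*}(N!)^{3p}$. There $m(r)\leq2\sqrt{2r}$ is the mass of a bump function, and $\varepsilon m(r)$ is the splitting probability. The factor $\varepsilon$ is not displayed, but some dependence on it is unavoidable, since laws satisfying (\ref{doeblin}) can approach a discrete law as $\varepsilon\to0$. Now (\ref{doeblin}) and the unit variance force $\varepsilon r\leq\frac12$ and $\varepsilon r^3\leq\frac32$. For $\omega=\min(1,\varepsilon r^3)$ it follows that $(\varepsilon m(r)r)^4\leq8\varepsilon r^3\leq12\,\omega$. Since also $\sqrt{N\cdot N!}\leq N!$, (\ref{ours}) implies that theorem with a constant of the stated form. Its additional assumption $\sum_mm\cdot m!\,\delta_m(c)^2\leq\frac14$ is not needed.}
\end{remark}

\subsection{The Gaussian limit}

\begin{theorem}\label{gauss}
Let $Z$ be admissible and assume (\ref{norm}). Then
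\[
\dtv(S_N(c,Z),G)\leq C^N\omega^{-d}\big(\overline\kappa_N(c)+\delta_1(c)\big).
\]
\end{theorem}

\textbf{Proof.} Let $\overline Z$ be a standard normal sequence. Both $Z$ and $\overline Z$ are admissible once $\omega$ is replaced by $\omega/5$. By Theorem \ref{TV} with $p=1$ and by (\ref{dict}), it suffices to treat $\overline Z$, for which we follow \cite{NP1}.

Let $F$ and $F^\pm$ be the series in $\overline Z$ with coefficients $a_A$ and $\frac12(1\pm|A|^{-1})a_A$, all truncated at the same $n$. Then $F=F^++F^-=\sum_k\overline Z_k\partial_k(F^+-F^-)$. Gaussian integration by parts gives, for $\phi\in C_b^1$,
\[
\E(F\phi(F))=\E(\phi'(F)\Theta),\qquad\Theta=|\nabla F^+|^2-|\nabla F^-|^2,\qquad\E\Theta=\E F^2 .
\]
The passage to $F^\pm$ multiplies each $\Phi_m$ by a number in $[0,1]$, so it increases neither $\overline\kappa_N$ nor $\delta_1$. Lemma \ref{conc} with $w_k=1$ and (\ref{dict}) give $\|\Theta-\E\Theta\|_2\leq C^N(\overline\kappa_N(c)+\delta_1(c))$.

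For continuous $f$ with $\|f\|_\infty\leq1$, Stein's equation $\phi'(x)-x\phi(x)=f(x)-\E f(G)$ has a solution in $C_b^1$ with $\|\phi'\|_\infty\leq4$ \cite[Section 3.3]{NP2}. Hence
\[
|\E f(F)-\E f(G)|\leq4\,\E|1-\Theta|\leq4(1-\E F^2)+C^N\big(\overline\kappa_N(c)+\delta_1(c)\big).
\]
It remains to let $n\to\infty$. $\square$

\medskip

This implies the bound by $\overline\kappa_N+\overline\delta_N$ in \cite[Theorem 6.3]{BC1}. That theorem also states a bound by a multiple of $\overline\kappa_N$ alone, which we recover when the series has no linear part. In general $\delta_1$ cannot be dropped, since $\overline\kappa_1=0$ for every $c$.

\subsection{Infinite series}

The following is \cite[Theorem 6.4]{BC1}, without the assumption made there on the Sobolev norms.

\begin{theorem}\label{infinite}
Let $Z$ be admissible and let the kernels $c^{(n)}$ satisfy (\ref{norm}) with $N=\infty$. Put $t_N(n)=\sum_{m>N}m\cdot m!\,|c^{(n)}|_m^2$ and assume that $\lim_N\limsup_nt_N(n)=0$. If $\delta_1(c^{(n)})\to0$ and $\kappa_{4,m}(c^{(n)})\to0$ for each $m$, then $\dtv(S_\infty(c^{(n)},Z),G)\to0$.
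\end{theorem}

\textbf{Proof.} Take $N$ large and then $n$ large, so that $t=t_N(n)<\frac14$. Write $S=S_\infty(c^{(n)},Z)$, $F=S_N(c^{(n)},Z)$ and $\eta_n=\delta_1(c^{(n)})+\overline\kappa_N(c^{(n)})$. Let $f$, $f_h$ and $g_h$ be as in (\ref{smooth}).

\smallskip
\textbf{Step 1.} Truncate $S$ and $F$ to finitely many variables, keeping $\E F^2\geq\frac12$. Then $\gamma=\E\Gamma(F,F)\geq\frac23\omega$ and $\E\Gamma(S-F,S-F)\leq\frac43\omega t\leq2\gamma t$. Since $\E(g_h'(S)\Gamma(S,F))=-\E(g_h(S)LF)$,
\[
\gamma\,\E g_h'(S)=-\E\big(g_h(S)LF\big)+\E\big(g_h'(S)(\gamma-\Gamma(F,F))\big)-\E\big(g_h'(S)\Gamma(S-F,F)\big).
\]
We bound the three terms by Lemma \ref{cube}, Lemma \ref{conc} and Cauchy--Schwarz respectively. After removing the truncation, this gives
\[
|\E(f-f_h)(S)|\leq K(h+\eta_n)+3\sqrt t .
\]
Also $|\E(f-f_h)(G)|=|\E(Gg_h(G))|\leq h$.

\smallskip
\textbf{Step 2.} Let $\widehat F=F/\|F\|_2$. Since $\|S-\widehat F\|_2\leq2\sqrt t$,
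\[
|\E f_h(S)-\E f_h(G)|\leq\dtv(\widehat F,G)+2\sqrt t/h .
\]
By Theorem \ref{gauss}, $\dtv(\widehat F,G)\to0$ as $n\to\infty$. The left side does not involve $N$, which is arbitrarily large. So for fixed $h$ it tends to zero, uniformly in $f$. Together with Step 1 this gives
\[
\limsup_n\dtv(S,G)\leq(K+1)h+3\limsup_n\sqrt{t_N(n)} .
\]
Let $h\to0$ and then $N\to\infty$. $\square$

\appendix

\section{A moment inequality for Hoeffding decompositions}\label{a-mom}

Let $F$ be a function of independent random elements $\xi_1,\dots,\xi_n$, and let $\E_k$ integrate out $\xi_k$. The Hoeffding components of $F$ are
\[
F_I=\prod_{k\in I}(1-\E_k)\prod_{k\notin I}\E_k\,F,\qquad I\subset\{1,\dots,n\}.
\]
Their sum is $F$, and $F_\emptyset=\E F$. The next lemma iterates a known martingale inequality \cite{Pi,Rio}, whose proof we include.

\begin{lemma}\label{mom}
For $q\geq2$ and $F\in L^q$, one has $\|F\|_q^2\leq\sum_I(q-1)^{|I|}\|F_I\|_q^2$.
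\end{lemma}

\textbf{Proof.} It is enough to prove that
\begin{equation}\label{rio}
\|F\|_q^2\leq\|\E_kF\|_q^2+(q-1)\|(1-\E_k)F\|_q^2,
\end{equation}
and to apply this for $k=1,\dots,n$ in turn. Put $U=\E_kF$ and $V=F-U$. We may assume $U\neq0$. By Jensen's inequality, $\psi(t)=\E|U+tV|^q$ has a positive minimum at $t=0$. So $\varphi=\psi^{2/q}$ is twice differentiable and $\varphi'(0)=0$. Concavity of $x^{2/q}$ and H\"older's inequality give
\[
\varphi''\leq\tfrac2q\psi^{2/q-1}\psi''=2(q-1)\psi^{2/q-1}\,\E\big(|U+tV|^{q-2}V^2\big)\leq2(q-1)\|V\|_q^2 .
\]
Integrating twice over $[0,1]$ gives (\ref{rio}). $\square$

\medskip

For $F=S(a,X)$ the components are $a_IX^I$. We thus obtain the usual hypercontractive bound
\begin{equation}\label{hyper}
\|S(a,X)\|_q\leq\big(\sqrt{q-1}\,M_q\big)^N|a| .
\end{equation}

\section{The matrix $H_a$ and the cumulants}\label{a-cum}

We prove that $\sigma(a)\leq\overline\kappa_N(c)$. Fix $m\geq2$. For $0<j<m$ and $\alpha,\beta\in\N^{m-j}$, let $c\otimes_jc(\alpha,\beta)=\sum_{\nu\in\N^j}c(\alpha,\nu)c(\beta,\nu)$, and let $c\,\widetilde\otimes_jc$ be its symmetrization. The fourth cumulant of a multiple Wiener integral is given, with $\ell^2$ norms, by
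\[
\kappa_{4,m}(c)=\sum_{j=1}^{m-1}m!^2\binom mj^2\Big(\|c\otimes_jc\|^2+\binom{2m-2j}{m-j}\|c\,\widetilde\otimes_jc\|^2\Big),
\]
see \cite{NuP} or \cite[Lemma 5.2.4]{NP2}.

Write $H_a=\sum_{m=2}^NH_m$, where $H_m$ keeps the entries with $|P|+|J|=m$. The entry $(P,Q)$ of $H_m^2$ vanishes unless $|P|=|Q|=m-j$ with $0<j<m$. In that case it equals $\frac{m!^2}{j!}\,c\otimes_jc(\alpha,\beta)$, for any orderings $\alpha$ of $P$ and $\beta$ of $Q$. Each of these sets has $(m-j)!$ orderings, so
\[
\|H_m\|_{\rm op}^4\leq\|H_m^2\|_{\rm HS}^2=\sum_{j=1}^{m-1}m!^2\binom mj^2\|c\otimes_jc\|^2\leq\kappa_{4,m}(c).
\]
Taking fourth roots and summing over $m$ gives the claim. $\square$

\begin{thebibliography}{99}

\bibitem{BC1} V. Bally, L. Caramellino. An invariance principle for stochastic series I. Gaussian limits. arXiv:1510.03616 (2015).

\bibitem{BC2} V. Bally, L. Caramellino. Total variation distance between stochastic polynomials and invariance principles. \emph{Ann. Probab.} 47 (2019). arXiv:1705.05194.

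\bibitem{BCP} V. Bally, L. Caramellino, G. Poly. Regularization lemmas and convergence in total variation. \emph{Electron. J. Probab.} 25 (2020). arXiv:1907.12328.

\bibitem{dJ} P. de Jong. A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} 34 (1990), 275--289.

\bibitem{KZ} E. Kosov, A. Zhukova. Improved bounds for the total variation distance between stochastic polynomials. arXiv:2308.02007 (2023).

\bibitem{La} R. Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34 (2006), 2315--2331.

\bibitem{Ma} P. Mansanarez. Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528 (2026).

\bibitem{MPS} P. Mansanarez, G. Poly, Y. Swan. Edgeworth expansion on Wiener chaos. arXiv:2510.14002 (2025).

\bibitem{MOO} E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010), 295--341.

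\bibitem{NP1} I. Nourdin, G. Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} 145 (2009), 75--118.

\bibitem{NP2} I. Nourdin, G. Peccati. \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality.} Cambridge University Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati, G. Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \emph{Ann. Probab.} 38 (2010), 1947--1985.

\bibitem{NPo} I. Nourdin, G. Poly. An invariance principle under the total variation distance. \emph{Stochastic Process. Appl.} 125 (2015). arXiv:1310.4266.

\bibitem{NuP} D. Nualart, G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{Pi} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

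\bibitem{Rio} E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22 (2009), 146--163.

\end{thebibliography}

\end{document}
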